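\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Moment bounds and concentration without mixing rates]{Moment bounds and concentration inequalities for Young towers, without mixing rates}
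\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal moment bounds and concentration inequalities of Gou\"ezel and Melbourne for Young towers with polynomial tails. It uses neither renewal theory nor any rate of mixing, only a first moment estimate for a coupling of backward orbits.
\end{abstract}

\maketitle

\section{Statement of results}

Let $T$ be a map preserving a probability measure $\mu$, and let $f$ be a regular observable with zero average. If $T$ is uniformly expanding and mixing, the moments of the Birkhoff sums $S_nf=\sum_{i<n}f\circ T^i$ grow like those of a sum of bounded independent variables. This fails when orbits can be trapped for a long time, for instance near the neutral fixed point of an intermittent map~\cite{LSV99}: rare long traps then dominate the high moments. Gou\"ezel and Melbourne~\cite{GM14} found the exact growth rates for Young towers with polynomial tails, and extended their bounds to nonlinear functions of the orbit.

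Their proof, like the later ones, starts from a sharp estimate on the speed at which the system forgets its initial condition. We show that no such estimate is needed. It is enough to couple two backward orbits starting at heights at most $h$ in such a way that the expected sum of their distances is $O(1+h)$. This is possible in every aperiodic tower, whatever its tails, and has an elementary proof.

\medskip

We work in the setting of~\cite{GM14}. A \emph{Young tower}~\cite{You99} is a probability space $(X,\mu)$ with a measure-preserving map $T$ and a countable generating partition into sets $\Delta_{\alpha,i}$ of positive measure, $0\leq i<h_\alpha$. Its basis is $\Delta_0=\bigcup_\alpha\Delta_{\alpha,0}$. The map $T$ is a nonsingular isomorphism from $\Delta_{\alpha,i}$ onto $\Delta_{\alpha,i+1}$ if $i<h_\alpha-1$, and from the top floor $\Delta_{\alpha,h_\alpha-1}$ onto $\Delta_0$. Given $\rho\in(0,1)$, let $d(x,y)=\rho^{s(x,y)}$, where $s(x,y)$ counts the returns to the basis until the partition separates the orbits of $x$ and $y$. Thus $d\leq1$, with equality for points in different partition elements. On a partition element, $T$ preserves $d$, except on top floors where it multiplies $d$ by $1/\rho$. The inverse $g$ of the jacobian of $T$ is required to satisfy
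\[
\abs{\log g(x)-\log g(y)}\leq\kappa\, d(Tx,Ty)
\]
for some constant $\kappa$ and all $x,y$ in the same partition element. The tower is \emph{aperiodic} if $\gcd(h_\alpha)=1$. The return time $\phi$ equals $h_\alpha$ on $\Delta_{\alpha,0}$, and we write
\[
\tail_n=\mu\{x\in\Delta_0:\phi(x)\geq n\}.
\]
Finally, $\norm f$ is the sum of $\sup\abs f$ and of the best Lipschitz constant of $f$ that is valid on all partition elements.

The first result is~\cite[Theorem~1.4]{GM14}.

\begin{thm}\label{thm:moments}
Assume that $\tail_n=O(n^{-q})$ with $q>1$, and let $p\in[1,\infty)$. There is a constant $C$ such that, whenever $\norm f\leq1$, $\int f\dd\mu=0$ and $n\geq1$,
\[
\int\abs{S_nf}^p\dd\mu\leq C
\begin{cases}
\max(n^{p/2},n^{p-q+1})&\text{if }q>2,\\
\max((n\log(n+1))^{p/2},n^{p-1})&\text{if }q=2,\\
\max(n^{p/q},n^{p-q+1})&\text{if }q<2,\ p\neq q,\\
n\log(n+1)&\text{if }q<2,\ p=q.
\end{cases}
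\]
For $q<2$, one also has $\mu\{\abs{S_nf}\geq t\}\leq Cnt^{-q}$ for all $t>0$.
\end{thm}

Matching lower bounds are given in~\cite[Propositions~1.2 and~1.3]{GM14}, and we do not return to them.

\medskip

A real function $K(x_0,x_1,\dotsc)$ of finitely or infinitely many points of $X$ is \emph{separately Lipschitz}, with constants $a_0,a_1,\dotsc$, if replacing the single variable $x_i$ by $x_i'$ changes its value by at most $a_id(x_i,x_i')$. We set
\[
F(x)=K(x,Tx,T^2x,\dotsc),\qquad \E K=\int F\dd\mu,\qquad \Lambda_r=\Bigl(\sum_i a_i^r\Bigr)^{1/r}.
\]
It is understood that $F$ is integrable, so that $\E K$ makes sense. A bound involving an infinite $\Lambda_r$ is void. The second result is~\cite[Theorem~1.9]{GM14}.

\begin{thm}\label{thm:concentration}
Assume that the tower is aperiodic and that $\tail_n=O(n^{-q})$ with $q>1$. Let $p\in[1,\infty)$. There is a constant $C$ such that every separately Lipschitz function $K$ satisfies the following.
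\begin{itemize}
\item If $q>2$, then
\[
\int\abs{F-\E K}^p\dd\mu\leq C
\begin{cases}
\Lambda_2^p&\text{if }p\leq2q-2,\\
\Lambda_2^{2q-2}\Lambda_1^{p-(2q-2)}&\text{if }p\geq2q-2.
\end{cases}
\]
\item If $q=2$, then
\[
\int\abs{F-\E K}^p\dd\mu\leq C
\begin{cases}
\Lambda_2^p\,\bigl(1+\log(\Lambda_1/\Lambda_2)\bigr)^{p/2}&\text{if }p\leq2,\\
\Lambda_2^2\Lambda_1^{p-2}&\text{if }p>2.
\end{cases}
\]
\item If $q<2$, then $\mu\{\abs{F-\E K}\geq t\}\leq C\Lambda_q^qt^{-q}$ for all $t>0$, and
\[
\int\abs{F-\E K}^p\dd\mu\leq C
\begin{cases}
\Lambda_q^p&\text{if }p<q,\\
\Lambda_q^q\,\bigl(1+\log(\Lambda_1/\Lambda_q)\bigr)&\text{if }p=q,\\
\Lambda_q^q\Lambda_1^{p-q}&\text{if }p>q.
\end{cases}
\]
\end{itemize}
\end{thm}

\begin{rmk}
Aperiodicity is implicit in~\cite{GM14}, and Theorem~\ref{thm:concentration} is false without it. Indeed, let $m>1$ divide every $h_\alpha$, and let $h(x)$ be the height of $x$ in the tower. For $K=\sum_{j<n}\cos(2\pi(h(x_j)-j)/m)$, one gets $F-\E K=n\cos(2\pi h/m)$. A similar example appears in~\cite[Section~2.4]{KL21}. Theorem~\ref{thm:moments} holds for periodic towers as well.
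\end{rmk}

\begin{rmk}\label{rmk:previous}
The proof in~\cite{GM14}, which improves on~\cite{CG12}, rests on $O(n^{-q})$ estimates for renewal sequences of operators. It combines them with a decomposition of $K$ along excursions, with interpolation, and with a weak von Bahr--Esseen inequality taken from the theory of rearrangement invariant spaces. Dedecker and Merlev\`ede~\cite{DM15} treat Birkhoff sums by general probabilistic inequalities, taking the sharp decay of correlations as an input. Korepanov and Lepp\"anen~\cite{KL21} treat separately Lipschitz functions, even for nonstationary systems, with a bound of a different form when $q=2$. They replace renewal theory by a coupling proof of memory loss at the rate $O(n^{-q})$, and remark in~\cite[Section~2.4]{KL21} that they see no way around this estimate when $q<2$. None of these rates is proved or used below.
\end{rmk}

\begin{rmk}\label{rmk:credit}
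Several ingredients of our proof are borrowed. The reverse martingale decomposition, the Burkholder--Rosenthal inequality and the maximal function of $(a_i)$ are all used in~\cite{GM14}, and the two bounds in~\eqref{eq:Ak} below are modelled on the proof of Lemma~4.4 there. Estimating martingale differences through a coupling is the method of~\cite{CCKR07,CR09}; see~\cite{CCRV09} for a variance bound for intermittent maps. The closest precedent is the work of Chazottes and Redig~\cite{CR09}, who bound the variance using the expected sum of distances along a coupling. For higher moments they ask for more than a first moment of the coupling time. Couplings of inverse branches appear in~\cite{BFG99,KLS15,Klo20}, and waiting for a simultaneous return is classical~\cite{Lin79,You99}. Combining a distance-like function with a Lyapunov function is an idea from the weak Harris theorem~\cite{HMS11}.

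What is added here is that a first moment gives all the optimal bounds, provided the expected distances are dominated by a \emph{nonincreasing} sequence, and that one drift inequality produces such a sequence.
\end{rmk}

Apart from basic facts on Markov chains and conditional expectations, we quote only the maximal inequality of Hardy and Littlewood and the Burkholder--Rosenthal inequality. They are recalled in Section~\ref{sec:prelim}, after a description of backward orbits. The coupling is studied in Section~\ref{sec:coupling}. We prove Theorem~\ref{thm:concentration} in Section~\ref{sec:concentration}, and deduce Theorem~\ref{thm:moments} from it in Section~\ref{sec:moments}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:moments}, the tower is aperiodic. The letter $C$ stands for constants that depend only on the tower and on the exponents. We write $h(x)=i$ for $x\in\Delta_{\alpha,i}$.

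\subsection{The backward chain}

The transfer operator $\boL u(x)=\sum_{Ty=x}g(y)u(y)$ satisfies $\boL1=1$ by invariance of $\mu$. After removing an invariant null set, this holds everywhere. Hence $\boL$ is the transition operator of a Markov chain $(x_j)_{j\geq0}$ with $Tx_{j+1}=x_j$, which we call the \emph{backward chain}. Outside the basis, it goes down one floor. From $x\in\Delta_0$, it picks an index $\alpha$ with probability $g_\alpha(x)=g(x^\alpha)$ and jumps to $x^\alpha$, the preimage of $x$ in $\Delta_{\alpha,h_\alpha-1}$. We denote by $\bP_x$ and $\bE_x$ the law and the expectation of the chain started at $x$, so that $\boL^nu(x)=\bE_xu(x_n)$.

For $x,y\in\Delta_0$, the definition of the tower gives
\begin{equation}\label{eq:branches}
d(x^\alpha,y^\alpha)=\rho\,d(x,y),\qquad g_\alpha(y)\geq e^{-\kappa d(x,y)}g_\alpha(x).
\end{equation}
By iteration, the probabilities under $\bP_x$ and $\bP_y$ of any finite sequence of indices differ by a factor at most $e^{\kappa/(1-\rho)}$. The indices determine the heights along the chain. Therefore, if $u\geq0$ depends only on the height, then $\boL^nu(x)\leq e^{\kappa/(1-\rho)}\boL^nu(y)$. Integrating over $\Delta_0$ in either variable, we get for such $u$
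\begin{equation}\label{eq:distortion}
C^{-1}\int_{T^{-n}\Delta_0}u\dd\mu\leq\bE_xu(x_n)\leq C\int_{T^{-n}\Delta_0}u\dd\mu\qquad(x\in\Delta_0,\ n\geq0).
\end{equation}
For $n=1$, since $\int_{\Delta_0}\phi\dd\mu=\mu(X)=1$, this yields
\begin{equation}\label{eq:onestep}
\sum_\alpha g_\alpha(x)h_\alpha\leq C,\qquad \sum_{h_\alpha\geq k}g_\alpha(x)\leq C\tail_k\qquad(x\in\Delta_0,\ k\geq1).
\end{equation}

\begin{lem}\label{lem:return}
There exist $\delta>0$ and $n_0\geq1$ such that, for all $x\in\Delta_0$ and $n\geq n_0$,
\[
\bP_x(x_n\in\Delta_0)\geq\delta,\qquad\bE_xh(x_n)\leq n/4.
\]
\end{lem}

\begin{proof}
Let $\pi_n=\inf_{x\in\Delta_0}\bP_x(x_n\in\Delta_0)$. Then $\pi_{m+n}\geq\pi_m\pi_n$, and $\pi_{h_\alpha}\geq\inf g_\alpha>0$. By aperiodicity, $\pi_n>0$ for all $n$ larger than or equal to some $n_1$. Choose $R$ so that $\bigcup_{i=0}^RT^{-i}\Delta_0$ has measure at least $1-\mu(\Delta_0)/2$. By invariance,
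\[
\sum_{i=0}^R\mu(\Delta_0\cap T^{-(n+i)}\Delta_0)\geq\mu(\Delta_0)/2\qquad\text{for all }n\geq0.
\]
By~\eqref{eq:distortion}, for each $n$ there is thus $i\leq R$ with $\pi_{n+i}\geq c$, where $c>0$ does not depend on $n$. Hence $\pi_{n+R+n_1}\geq c\min_{n_1\leq m\leq n_1+R}\pi_m>0$, which proves the first claim.

For $n\geq1$, the set $T^{-n}\Delta_0$ meets only the top $n$ floors of each column. So~\eqref{eq:distortion} gives $\bE_xh(x_n)\leq C\int_{\Delta_0}\phi\min(\phi,n)\dd\mu$, which is $o(n)$ by dominated convergence.
\end{proof}

\subsection{Maximal and martingale inequalities}

\begin{thm}[Hardy--Littlewood~\cite{HL30}]\label{thm:HL}
Let $r>1$. For every nonnegative sequence $(a_i)_{i\in\Z}$, the numbers
\begin{equation}\label{eq:Mk}
M_k=\sup_{m\geq1}\frac1m\sum_{j=0}^{m-1}a_{k-j}
\end{equation}
satisfy $\sum_kM_k^r\leq C\sum_ia_i^r$, where $C$ depends only on $r$.
\end{thm}

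\begin{thm}[Burkholder--Rosenthal~{\cite[Theorem~21.1]{Bur73}}]\label{thm:BR}
Let $p\geq2$, let $(\boF_k)$ be a decreasing sequence of $\sigma$-algebras, and let $D_k$ be $\boF_k$-measurable with $\E(D_k\mid\boF_{k+1})=0$. Then
\[
\E\abs[\Big]{\sum_{k<n}D_k}^p\leq C\,\E\Bigl[\Bigl(\sum_{k<n}\E(D_k^2\mid\boF_{k+1})\Bigr)^{p/2}\Bigr]+C\sum_{k<n}\E\abs{D_k}^p,
\]
where $C$ depends only on $p$.
\end{thm}

\section{Coupling of backward orbits}\label{sec:coupling}

No assumption on the tails is made in this section. We define a Markov chain $(x_j,y_j)$ on $X\times X$ whose two coordinates are backward chains. Outside $\Delta_0\times\Delta_0$, at least one coordinate moves deterministically, so there is no choice to make. From $(x,y)\in\Delta_0\times\Delta_0$, the chain jumps to $(x^\alpha,y^\beta)$, where $(\alpha,\beta)$ is a maximal coupling of the two laws of the index. This means that, for every index $\gamma$,
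\[
\bP_{x,y}(\alpha=\beta=\gamma)=\min(g_\gamma(x),g_\gamma(y)).
\]
Only countably many states can be reached from a given one, so no question of measurability arises. The following estimate is all that we need from the dynamics, besides~\eqref{eq:onestep}.

\begin{prop}\label{prop:coupling}
For all $x,y\in X$, there is a nonincreasing sequence $w_j=w_j(x,y)\in[0,1]$ such that
\[
\bE_{x,y}\,d(x_j,y_j)\leq2w_j,\qquad\sum_{j\geq0}w_j\leq C(1+h(x)+h(y)).
\]
\end{prop}

We first bound the mean of $\tau=\inf\{j\geq0:(x_j,y_j)\in\Delta_0\times\Delta_0\}$.

\begin{lem}\label{lem:meeting}
The function $\Theta(x,y)=\bE_{x,y}\tau$ satisfies $\Theta(x,y)\leq C(1+h(x)+h(y))$.
\end{lem}

\begin{proof}
Outside $\Delta_0\times\Delta_0$, the transitions are those of two independent backward chains. To study $\tau$, we may therefore take the chains independent. Let $H(x,y)=h(x)+h(y)$ and $m=H(x,y)+n_0$. Each chain reaches the basis at least $n_0$ steps before time $m$, so Lemma~\ref{lem:return} gives
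\[
\bP_{x,y}(\tau\leq m)\geq\delta^2,\qquad\bE_{x,y}H(x_m,y_m)\leq m/2.
\]
Let $b=n_0/\delta^2$. We claim that $\bE_{x,y}\min(\tau,N)\leq2(H(x,y)+b)$ for all $x$, $y$ and $N$. This is clear for $N=0$. If it holds for $N-1$, the Markov property at time $m\geq1$ gives
\begin{align*}
\bE_{x,y}\min(\tau,N)&\leq m+2\,\bE_{x,y}\bigl[1_{\{\tau>m\}}(H(x_m,y_m)+b)\bigr]\\
&\leq2m+2(1-\delta^2)b=2(H(x,y)+b).
\end{align*}
This proves the claim, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Let $\lambda=(\kappa+1)/(1-\rho)\geq1$, so that $\kappa+\lambda\rho=\lambda-1$. Define
\[
U(x,y)=\begin{cases}1-e^{-\lambda d(x,y)}&\text{if }h(x)=h(y),\\1&\text{otherwise.}\end{cases}
\]
Then $d/2\leq U\leq1$. Write $U_j=U(x_j,y_j)$, and similarly for other functions on $X\times X$. We will show that, for a suitable constant $B$, the function $V=(\Theta+B)U$ satisfies
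\begin{equation}\label{eq:drift}
\bE_{x,y}U_1\leq U_0,\qquad\bE_{x,y}V_1\leq V_0-U_0\qquad\text{for all }x,y\in X.
\end{equation}
The proposition follows with $w_j=\bE_{x,y}U_j$. Indeed, the first inequality makes this sequence nonincreasing. The second one telescopes to $\sum_jw_j\leq V_0\leq\Theta(x,y)+B$, and Lemma~\ref{lem:meeting} applies.

Suppose first that $(x,y)\notin\Delta_0\times\Delta_0$. If the heights differ, then $U_0=1$. If they agree, both points go down one floor and their distance does not change. In both cases $U_1\leq U_0$ surely. Since $\bE_{x,y}\Theta_1=\Theta_0-1$, we obtain~\eqref{eq:drift} for any $B\geq0$.

Suppose now that $x,y\in\Delta_0$, and write $d=d(x,y)$. Conditionally on $\alpha$, the event $\beta=\alpha$ has probability at least $e^{-\kappa d}$ by~\eqref{eq:branches}, and on this event $1-U_1=e^{-\lambda\rho d}$. Hence
\[
\bE_{x,y}(U_1\mid\alpha)\leq1-e^{-(\lambda-1)d}=U_0-e^{-\lambda d}(e^d-1)\leq U_0-e^{-\lambda}d\leq(1-\eta)U_0,
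\]
where $\eta=e^{-\lambda}/\lambda$, because $U_0\leq\lambda d$. The same bound holds conditionally on $\beta$. Moreover, $\Theta_1\leq C(h_\alpha+h_\beta)$ by Lemma~\ref{lem:meeting}. Conditioning on $\alpha$ for the term $h_\alpha$ and on $\beta$ for the term $h_\beta$, and using~\eqref{eq:onestep}, we get
\[
\bE_{x,y}(\Theta_1U_1)\leq C\,U_0\,\bE_{x,y}(h_\alpha+h_\beta)\leq C_1U_0
\]
for some constant $C_1$. Take $B=(C_1+1)/\eta$. As $\Theta_0=0$, we conclude that
\[
\bE_{x,y}V_1\leq C_1U_0+B(1-\eta)U_0=(B-1)U_0=V_0-U_0.\qedhere
\]
\end{proof}

\section{Concentration bounds}\label{sec:concentration}

We now prove Theorem~\ref{thm:concentration}. Set $a_i=0$ for $i<0$, and define $M_k$ by~\eqref{eq:Mk}. Let $\boF_k$ be the preimage under $T^k$ of the $\sigma$-algebra of $X$, so that $\E(u\mid\boF_k)=(\boL^ku)\circ T^k$. The reverse martingale differences of $F$ are
\[
D_k=\E(F\mid\boF_k)-\E(F\mid\boF_{k+1})=A_k\circ T^k,\qquad A_k=\boL^kF-(\boL^{k+1}F)\circ T.
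\]

Let us check that they add up to $F-\E K$. For a Lipschitz function $u$, Proposition~\ref{prop:coupling} gives $\abs{\boL^nu(x)-\boL^nu(y)}\leq2\Lip(u)w_n(x,y)\to0$. By dominated convergence, $\boL^nu\to\int u\dd\mu$ in $L^1$. This extends to all $u\in L^1$ by density, as indicator functions of cylinders are Lipschitz. Hence $\E(F\mid\boF_n)\to\E K$ in $L^1$. Also, $F$ oscillates by at most $\sum_{i<n}a_i$ on each fiber of $T^n$, so that $\abs{F-\E(F\mid\boF_n)}\leq\Lambda_1$. Therefore
\begin{equation}\label{eq:decomposition}
F-\E K=\sum_{k\geq0}D_k\ \text{ in }L^1,\qquad\abs{F-\E K}\leq\Lambda_1\ \text{ almost everywhere.}
\end{equation}
In particular, we may assume that the $a_i$ are not all zero. By Fatou's lemma, it suffices to bound moments and tails of the partial sums of the $D_k$, uniformly in the number of terms.

\begin{lem}\label{lem:Dk}
We have $\abs{D_k}\leq\Lambda_1$ and, for all $s>0$,
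\begin{equation}\label{eq:tails}
\mu(\abs{D_k}>s\mid\boF_{k+1})\leq C\min\Bigl\{1,\ \Bigl(\frac{M_k}{s}\Bigr)^{q},\ \Bigl(\frac{\Lambda_2}{s}\Bigr)^{2q}\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
A point outside the basis has a single preimage, so $A_k$ vanishes outside $T^{-1}\Delta_0$. For $x\in\Delta_0$,
\[
A_k(x^\alpha)=\sum_\beta g_\beta(x)\bigl(\boL^kF(x^\alpha)-\boL^kF(x^\beta)\bigr).
\]
Let $(z_j,z_j')$ be the coupled chain started at $(x^\alpha,x^\beta)$. The difference in the sum is the expectation of
\[
F(z_k)-F(z'_k)=K(z_k,\dotsc,z_0,x,Tx,\dotsc)-K(z_k',\dotsc,z_0',x,Tx,\dotsc),
\]
whose absolute value is at most $\sum_{j=0}^ka_{k-j}d(z_j,z_j')$. Thus $\abs{A_k}\leq\Lambda_1$, and Proposition~\ref{prop:coupling} gives
\[
\abs{A_k(x^\alpha)}\leq2\sum_{j\geq0}v_ja_{k-j},\qquad\text{where }v_j=\sum_\beta g_\beta(x)w_j(x^\alpha,x^\beta).
\]
The sequence $v_j\in[0,1]$ is nonincreasing, and $\sum_jv_j\leq C\sum_\beta g_\beta(x)(h_\alpha+h_\beta)\leq Ch_\alpha$ by~\eqref{eq:onestep}. By monotonicity,
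\[
\sum_{j\geq0}v_ja_{k-j}=\sum_{m\geq1}(v_{m-1}-v_m)\sum_{j<m}a_{k-j}\leq M_k\sum_{m\geq1}m(v_{m-1}-v_m)=M_k\sum_{j\geq0}v_j.
\]
Since $v_j^2\leq v_j$, the same sum is at most $\Lambda_2(\sum_jv_j)^{1/2}$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:Ak}
\abs{A_k(x^\alpha)}\leq C\min\bigl(h_\alpha M_k,\ h_\alpha^{1/2}\Lambda_2\bigr).
\end{equation}
So $\abs{A_k(x^\alpha)}>s$ forces $h_\alpha\geq C^{-1}\max(s/M_k,s^2/\Lambda_2^2)$. The left side of~\eqref{eq:tails} equals $(\boL1_{\{\abs{A_k}>s\}})\circ T^{k+1}$, and the result follows from~\eqref{eq:onestep} and $\tail_n=O(n^{-q})$.
\end{proof}

It remains to integrate~\eqref{eq:tails}, by means of the formula
\[
\E(\abs{D_k}^r\mid\boF_{k+1})=r\int_0^{\Lambda_1}s^{r-1}\mu(\abs{D_k}>s\mid\boF_{k+1})\dd s,
\]
and to sum over $k$ with Theorem~\ref{thm:HL}. Indices with $M_k=0$ have $D_k=0$ and can be ignored.

\subsection{The case \texorpdfstring{$q>2$}{q>2}}

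By homogeneity, assume that $\Lambda_2=1$. Then $\sum_kM_k^2\leq C$. We have
\[
\E(D_k^2\mid\boF_{k+1})\leq C\int_0^\infty s\min\{1,(M_k/s)^q\}\dd s\leq CM_k^2.
\]
Using the second bound in~\eqref{eq:tails} for $s\leq1/M_k$ and the third one for $s>1/M_k$, we also have
\[
\E\abs{D_k}^{2q-2}\leq CM_k^q\int_0^{1/M_k}s^{q-3}\dd s+C\int_{1/M_k}^\infty s^{-3}\dd s\leq CM_k^2.
\]
Theorem~\ref{thm:BR} gives $\int\abs{F-\E K}^{2q-2}\dd\mu\leq C$, which is the result for $p=2q-2$. Smaller exponents follow from H\"older's inequality, and larger ones from $\abs{F-\E K}\leq\Lambda_1$.\qed

\subsection{The case \texorpdfstring{$q<2$}{q<2}}

We use a standard truncation (compare~\cite{DF15}). Given $t>0$, write $D_k=D_k'+D_k''$, where $D_k'$ and $D_k''$ are obtained from $D_k1_{\{\abs{D_k}\leq t\}}$ and $D_k1_{\{\abs{D_k}>t\}}$ by subtracting their conditional expectations with respect to $\boF_{k+1}$. As $\mu\{\abs{D_k}>s\}\leq CM_k^qs^{-q}$ and $1<q<2$,
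\[
\E\abs{D_k'}^2\leq\E\bigl(D_k^21_{\{\abs{D_k}\leq t\}}\bigr)\leq CM_k^qt^{2-q},\qquad
\E\abs{D_k''}\leq2\,\E\bigl(\abs{D_k}1_{\{\abs{D_k}>t\}}\bigr)\leq CM_k^qt^{1-q}.
\]
The $D_k'$ are orthogonal, so the inequalities of Chebyshev and Markov give
\[
\mu\Bigl\{\abs[\Big]{\sum_{k<n}D_k}\geq t\Bigr\}\leq\frac4{t^2}\sum_k\E\abs{D_k'}^2+\frac2t\sum_k\E\abs{D_k''}\leq Ct^{-q}\sum_kM_k^q\leq Ct^{-q}\Lambda_q^q.
\]
This proves the weak bound. Together with~\eqref{eq:decomposition} and $\Lambda_q\leq\Lambda_1$, it implies
\[
\int\abs{F-\E K}^p\dd\mu\leq\Lambda_q^p+C\Lambda_q^q\int_{\Lambda_q}^{\Lambda_1}s^{p-q-1}\dd s,
\]
and the three moment bounds follow by computing the integral.\qed

\subsection{The case \texorpdfstring{$q=2$}{q=2}}

Assume again that $\Lambda_2=1$, so that $1\leq\Lambda_1<\infty$. For $s\leq1/\Lambda_1$, we use $\min\{1,(M_k/s)^2\}\leq(M_k/s)^{3/2}$. This gives
\[
\E(D_k^2\mid\boF_{k+1})\leq CM_k^{3/2}\int_0^{1/\Lambda_1}\frac{\dd s}{s^{1/2}}+CM_k^2\int_{1/\Lambda_1}^{\Lambda_1}\frac{\dd s}{s}\leq CM_k^{3/2}\Lambda_1^{-1/2}+CM_k^2\log\Lambda_1.
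\]
We have $\sum_kM_k^2\leq C$, and $\sum_kM_k^{3/2}\leq C\sum_ia_i^{3/2}\leq C\Lambda_1^{1/2}$ by the Cauchy--Schwarz inequality. Hence
\[
\sum_k\E(D_k^2\mid\boF_{k+1})\leq C(1+\log\Lambda_1).
\]
By orthogonality, this is the result for $p=2$, and H\"older's inequality gives the case $p<2$. For $p>2$,
\[
\sum_k\E\abs{D_k}^p\leq C\sum_kM_k^2\int_0^{\Lambda_1}s^{p-3}\dd s\leq C\Lambda_1^{p-2}.
\]
Since $(1+\log\Lambda_1)^{p/2}\leq C\Lambda_1^{p-2}$, Theorem~\ref{thm:BR} concludes the proof.\qed

\section{Moment bounds}\label{sec:moments}

We finally prove Theorem~\ref{thm:moments}. If $\norm f\leq1$, then $\abs{f(x)-f(y)}\leq2d(x,y)$ for all $x,y\in X$. The function $K=\sum_{i<n}f(x_i)$ is thus separately Lipschitz, with $a_i=2$ for $i<n$ and $a_i=0$ for $i\geq n$. Then $\Lambda_r=2n^{1/r}$, and for an aperiodic tower the bounds of Theorem~\ref{thm:concentration} become those of Theorem~\ref{thm:moments}.

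In general, let $m=\gcd(h_\alpha)$, and let $X'$ be the set of points whose height is a multiple of $m$. With the map $T^m$ and the measure $m\mu|_{X'}$, it is an aperiodic Young tower with return time $\phi/m$. On $X'$, the function $f'=S_mf$ has zero average and norm at most $m$. The maps $T^i$, $0\leq i<m$, send $X'$ bijectively, and preserving $\mu$, onto $m$ sets that partition $X$. For such $i$ and $x\in X'$,
\[
\abs[\Big]{S_nf(T^ix)-\sum_{j<\lfloor n/m\rfloor}f'(T^{mj}x)}\leq3m.
\]
The bounds for $f$ therefore follow from those for $f'$. (The weak bound is trivial for $t\leq6m$, and for $t>6m$ one applies the bound for $f'$ at $t/2$.)\qed

\end{document}
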